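\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\cM}{\mathcal{M}\textnormal{f}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Marked bases and their flat families from a single division lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a strongly stable ideal of $S=K[x_0,\ldots,x_n]$. Cioffi and Roggero characterized by a Buchberger-like criterion the homogeneous ideals $I$ for which the terms outside $J$ form a basis of $S/I$, and deduced that these ideals are parameterized by a multigraded affine scheme, flat at the origin. We derive their results from one short division lemma for free modules. Applied to a marked set, the lemma gives reduced forms. Applied to the relations found by the Buchberger-like test, it gives the criterion and the syzygies at the same time. The proof uses no term order and holds over every commutative ring.
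\end{abstract}

\maketitle

\section*{Introduction}

Let $J$ be a strongly stable ideal of $S=K[x_0,\ldots,x_n]$, where $x_0<\cdots<x_n$, and let $\cN(J)$ be the set of terms that do not lie in $J$. The marked family $\cM(J)$ consists of the homogeneous ideals that are complementary to the span of $\cN(J)$. The main result of Cioffi and Roggero \cite{CR} describes this family effectively. Its members are the ideals generated by $J$-marked bases, and a $J$-marked set is a $J$-marked basis exactly when its $S$-polynomials reduce to zero \cite[Corollary 2.5 and Theorem 3.12]{CR}. The resulting equations make $\cM(J)$ an affine scheme, which also has a determinantal description, is homogeneous for a $\mathbb Z^{n+1}$-grading and is flat at $J$; moreover, $\reg(I)\leq\reg(J)$ throughout the family \cite[Section 4]{CR}. Our purpose is to give a simpler proof of all these statements.

The original proof of the criterion is an induction along an order on the multiples of the marked polynomials. Bertone, Cioffi, Lella and Roggero \cite[Section 2]{BCLR} corrected this order and reduced the number of tests. Extensions to rings of coefficients, quasi-stable ideals and modules followed \cite{LR,CMR,BCR,ABRS}. The shortest proof that we know from these works has three steps. A combinatorial lemma shows that, during a reduction, the multipliers in the Eliahou--Kervaire decomposition decrease lexicographically. Extremal arguments for the lexicographic order then show that a distinguished set $V$ of multiples of the marked polynomials spans a complement of $\langle\cN(J)\rangle$. Finally, a further induction shows that finitely many tests force the span of $V$ to be an ideal; it runs on the multipliers in \cite{BCLR}, and on degrees and variables in \cite[Theorem 1.10]{LR}. Syzygies and regularity are the subject of a subsequent theorem \cite{ABRS}.

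We dispense with the first and the third step. The second one is proved directly: a cycle of reductions could be divided by its smallest variable, so there is none. The third one turns out to be \emph{a special case of the second}. Indeed, the relations supplied by the tests are themselves a marked set over a strongly stable module, and dividing by them proves the criterion. The same division computes the syzygies and hence bounds the regularity.

The results are known, and the ingredients have precedents. Cancelling the smallest variable is the idea behind \cite[Lemma 3.5]{CR}. Dividing by the test relations is Schreyer's way of proving the classical Buchberger criterion (see \cite{Sc,BS}). There one needs an induced term order and must identify the leading terms of the relations; here there is nothing to identify, because division works for every marked set over a strongly stable module. That the syzygies of a marked basis have a marked basis is due to Albert, Bertone, Roggero and Seiler \cite{ABRS}, after Seiler's result for Pommaret bases \cite{Se}. Our contribution is to use this construction to prove the criterion, so that a single lemma carries the whole theory.

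Section 1 contains the definitions. In section 2 we prove the division lemma (Lemma \ref{division}). In section 3 we obtain the criterion (Theorem \ref{criterion}) and the statements on syzygies and regularity (Corollary \ref{syzygies}). In section 4 we construct the scheme and prove its properties (Theorem \ref{scheme}). None of the proofs relies on the works cited above.

\section{Marked sets in a free module}

In this section we fix the terminology, which is that of \cite{CR} extended to free modules as in \cite{ABRS}.

Let $A$ be a commutative ring, $S=A[x_0,\ldots,x_n]$, and let $E$ be a graded free $S$-module with a finite homogeneous basis $e_1,\ldots,e_p$. The case of ideals is $E=S$. A \emph{term} of $E$ is an element $t=ue_k$, where $u$ is a power product of the variables. We write $\min(t)$ for the smallest variable dividing $u$, with the convention $\min(e_k)=x_n$. The set of terms occurring in $h\in E$ is $\Supp(h)$. For $X\subseteq E$, we denote by $\langle X\rangle$ the $A$-span of $X$, by $(X)$ the $S$-submodule it generates, and by $X_m$ its part of degree $m$.

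Let $J\subseteq E$ be a submodule generated by terms. We denote by $B_J$ the finite set of terms of $J$ that are minimal for divisibility, and by $\cN(J)$ the set of terms outside $J$. We call $J$ \emph{strongly stable} if $x_jt/x_i\in J$ whenever $t$ is a term of $J$ divisible by $x_i$ and $j>i$.

\begin{definition}
A \emph{$J$-marked set} is a family $G=\{f_b : b\in B_J\}$ of homogeneous elements of $E$ such that $b-f_b\in\langle\cN(J)\rangle$ for all $b$. It is a \emph{$J$-marked basis} if $E=(G)\oplus\langle\cN(J)\rangle$. The \emph{$J$-marked family} $\cM_A(J)$ is the set of graded submodules $I$ with $E=I\oplus\langle\cN(J)\rangle$.
\end{definition}

\begin{definition}
An \emph{$S$-polynomial} of $G$ is a difference $uf_b-u'f_{b'}$, where $u$ and $u'$ are coprime power products with $ub=u'b'$.
\end{definition}

\section{Strongly stable modules and the division lemma}

From now on $J$ is strongly stable and $G$ is a $J$-marked set. In this section we attach to each term of $J$ one multiple of an element of $G$, and we show that one can divide by these multiples.

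Strong stability enters only through the following property of a term $t$:
\begin{equation}\label{peel}
t\in J\setminus B_J\quad\Longrightarrow\quad t/\min(t)\in J.
\end{equation}
To check it, write $t=x_js$ with $s\in J$ and let $x_i=\min(t)$. Either $j=i$ and $t/x_i=s$, or $j>i$ and $x_i$ divides $s$, so that $t/x_i=x_js/x_i\in J$.

\begin{definition}[{cf. \cite[Definitions 3.2 and 3.7]{CR}}]
For the terms $t$ of $J$ we define recursively
\[
g_t:=f_t\ \text{ if } t\in B_J,\qquad\quad g_t:=\min(t)\, g_{t/\min(t)}\ \text{ if } t\notin B_J,
\]
and we let $V$ be the set of all the $g_t$. A \emph{reduction step} replaces a homogeneous element $h$ by $h-cg_t$, where $t\in J\cap\Supp(h)$ and $c$ is the coefficient of $t$ in $h$. An element of $\langle\cN(J)\rangle$ reached from $h$ by such steps is a \emph{$V$-reduction} of $h$.
\end{definition}

Following Janet \cite{Ja}, we call a power product $u$ \emph{multiplicative} for $b\in B_J$ if it involves only variables $\leq\min(b)$. The recursion removes the smallest variable from $t$ until it reaches some $b\in B_J$, so it writes $t=ub$ with $u$ multiplicative for $b$. Conversely, starting from such a product $ub$, it removes exactly the factors of $u$, since no proper multiple of $b$ is in $B_J$. Thus every term of $J$ has exactly one such expression, which is the decomposition of \cite{EK}, and
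\begin{equation}\label{V}
g_{ub}=uf_b\qquad\text{for $b\in B_J$ and $u$ multiplicative for $b$.}
\end{equation}

\begin{lemma}[Division]\label{division}
For every $J$-marked set, the elements $g_t$ and the terms of $\cN(J)$ together form an $A$-basis of $E$. In particular,
\[
E=\langle V\rangle\oplus\langle\cN(J)\rangle .
\]
Every sequence of reduction steps is finite, and every homogeneous $h$ has a unique $V$-reduction, namely its component $\overline h$ in $\langle\cN(J)\rangle$.
\end{lemma}

\begin{proof}
For terms $t,t'$ of $J$, draw an arrow $t\to t'$ if $t'\in\Supp(t-g_t)$. Arrows preserve the degree, and no arrow starts in $B_J$. We claim that there is no directed cycle. Otherwise, take a cycle whose terms have the least possible degree. None of them is in $B_J$. Let $x_i$ be the smallest variable that divides one of them. If $t\to t'$ is an arrow of the cycle and $x_i$ divides $t$, then $x_i=\min(t)$ and
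\[
t-g_t=x_i\,(t/x_i-g_{t/x_i}).
\]
So $x_i$ divides $t'$ too, $t'/x_i\in J$ by \eqref{peel}, and $t/x_i\to t'/x_i$. Hence the whole cycle can be divided by $x_i$, contradicting the choice of the degree.

We can therefore list the finitely many terms of degree $m$ as $t_1,t_2,\ldots$, beginning with those of $\cN(J)$, so that each $g_t$ is $t$ plus a combination of earlier terms. Replacing every $t\in J_m$ by $g_t$ is then a unitriangular change of basis of $E_m$. A reduction step lowers the integer $\sum_{t_k\in\Supp(h)}2^k$, so the process stops, necessarily in $\langle\cN(J)\rangle$. It does not change $h$ modulo $\langle V\rangle$, so it stops at $\overline h$.
\end{proof}

It follows that, for every $A$-submodule $I$ of $E$ containing $V$,
\begin{equation}\label{complement}
I\cap\langle\cN(J)\rangle=0\iff I=\langle V\rangle\iff E=I\oplus\langle\cN(J)\rangle .
\end{equation}

\begin{corollary}\label{family}
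The map $G\mapsto(G)$ is a bijection from the set of $J$-marked bases onto $\cM_A(J)$.
\end{corollary}

\begin{proof}
A module $I\in\cM_A(J)$ contains exactly one $J$-marked set $G$, formed by the components in $I$ of the terms of $B_J$. We have $\langle V\rangle\subseteq(G)\subseteq I$, and these are equalities by \eqref{complement}.
\end{proof}

\section{The Buchberger-like criterion by a second division}

In this section we apply Lemma \ref{division} to relations among the elements of $G$.

For $b\in B_J$ and $x_j>\min(b)$, note that
\begin{equation}\label{special}
x_jf_b-g_{x_jb}\quad\text{is an $S$-polynomial.}
\end{equation}
Indeed, write $x_jb=ub'$ with $u$ multiplicative for $b'\in B_J$, so that $g_{x_jb}=uf_{b'}$. If $x_j$ divided $u$, then $b'$ would divide $b$. This would give $b'=b$ and $u=x_j$, which is not multiplicative for $b$.

When $E=S$ and $A$ is a field, the equivalence of (i) and (ii) below is \cite[Theorem 3.12]{CR}. For condition (iii), see \cite{BCLR,CMR}.

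\begin{theorem}[Buchberger-like criterion]\label{criterion}
For a strongly stable $J$ and a $J$-marked set $G$, the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $G$ is a $J$-marked basis, that is, $(G)\in\cM_A(J)$;
\item the $V$-reduction of every $S$-polynomial of $G$ is zero;
\item $\overline{x_jf_b}=0$ for all $b\in B_J$ and $x_j>\min(b)$;
\item $(G)=\langle V\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{complement}, (i) and (iv) are equivalent. The map $h\mapsto\overline h$ is $A$-linear with kernel $\langle V\rangle$. So (iv) implies (ii), and (ii) implies (iii) by \eqref{special}.

Assume (iii). Let $E'$ be the free $S$-module with a basis element $\varepsilon_b$ of degree $\deg b$ for each $b\in B_J$, and let $\psi\colon E'\to E$ be the $S$-linear map with $\psi(\varepsilon_b)=f_b$. Put
\[
J':=\bigl(x_j\varepsilon_b : b\in B_J,\ x_j>\min(b)\bigr)\subseteq E'.
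\]
A term $u\varepsilon_b$ lies in $J'$ exactly when $u$ involves a variable greater than $\min(b)$. Hence $J'$ is strongly stable and, by \eqref{V}, $\psi$ maps $\cN(J')$ bijectively onto $V$. Condition (iii) thus says that $x_jf_b=\psi(q_{j,b})$ for some $q_{j,b}\in\langle\cN(J')\rangle$ homogeneous of degree $\deg b+1$. In other words,
\[
G':=\{x_j\varepsilon_b-q_{j,b} : b\in B_J,\ x_j>\min(b)\}
\]
is a $J'$-marked set contained in $\ker\psi$. Lemma \ref{division} for $G'$ gives $E'=(G')+\langle\cN(J')\rangle$. Applying $\psi$, we get $(G)=\langle V\rangle$.
\end{proof}

\begin{corollary}\label{syzygies}
If $G$ is a $J$-marked basis, then $G'$ is a $J'$-marked basis and generates the module of syzygies of $G$. If $A$ is a field and $J\neq0$, then $\reg(I)\leq\reg(J)$ for every $I\in\cM_A(J)$.
\end{corollary}

\begin{proof}
Since $V$ is linearly independent, $\ker\psi\cap\langle\cN(J')\rangle=0$. The first assertion follows from \eqref{complement}, applied to $G'$.

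Let $r$ be the largest degree of a term of $B_J$. Starting from the marked basis of $I$ and iterating $G\mapsto G'$, we obtain a graded free resolution $\cdots\to E''\to E'\to I\to0$. Every element of $G'$ has degree one more than some element of $G$, so the module in homological degree $k$ is generated in degrees $\leq r+k$. Therefore $\Tor^S_k(I,A)$ vanishes in degrees $>r+k$, that is, $\reg(I)\leq r$. Finally $r\leq\reg(J)$, because $J$ has a minimal generator of degree $r$.
\end{proof}

\begin{example}
We revisit \cite[Example 3.18]{CR}. Let $x<y<z$ and
\[
B_J=\{z^4,\ z^3y,\ z^2y^2,\ zy^3,\ z^3x,\ z^2yx,\ zy^2x,\ y^5\}.
\]
Let $G$ be obtained from $B_J$ by replacing $zy^2x$ with $f=zy^2x-y^4-z^2x^2$. No term order makes $zy^2x$ the leading term of $f$, since its square is the product of the other two terms. Here $g_t=t$ unless $t=zy^2x^k$, so the products in (iii) that do not involve $f$ already belong to $V$. The remaining two are
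\[
yf=x\cdot zy^3-y^5-x\cdot z^2yx,\qquad zf=x\cdot z^2y^2-y\cdot zy^3-x\cdot z^3x,
\]
and both lie in $\langle V\rangle$. Thus $G$ is a $J$-marked basis. The first equality gives the element $y\varepsilon_{zy^2x}-x\varepsilon_{zy^3}+\varepsilon_{y^5}+x\varepsilon_{z^2yx}$ of $G'$, marked on its first term.
\end{example}

\section{The affine scheme of a $J$-marked family}

In this section $K$ is a field and $J$ is a strongly stable ideal of $K[x_0,\ldots,x_n]$; we keep the letter $J$ for the ideal generated by the same terms over any $K$-algebra. Since Theorem \ref{criterion} holds over rings, it gives the scheme structure of the family as well as its points.

Let $K[C]$ be the polynomial ring in variables $C_{\alpha\gamma}$, where $x^\alpha\in B_J$ and $x^\gamma\in\cN(J)$ have the same degree. Over $K[C]$, consider the $J$-marked set $\mathcal G$ formed by the polynomials
\[
F_\alpha=x^\alpha-\sum_\gamma C_{\alpha\gamma}x^\gamma ,
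\]
and write $\mathcal V$ for the corresponding set $V$. Three ideals of $K[C]$ are introduced in \cite{CR}:
\begin{itemize}
\item $\mathfrak R$ is generated by the coefficients of the $\mathcal V$-reductions of all the $S$-polynomials $uF_\alpha-u'F_{\alpha'}$;
\item $\mathfrak R'$ is defined in the same way, using only those with $uF_\alpha\in\mathcal V$;
\item $\mathfrak A$ is generated by the minors of order $a_m+1$ of the matrices $M_m$, for all $m$. Here $a_m=\dim_KJ_m$, and the rows of $M_m$ list the coefficients of the products $uF_\alpha$ of degree $m$, with $u$ any power product.
\end{itemize}

\begin{theorem}\label{scheme}
Let $X=\Spec K[C]/\mathfrak R$.
\begin{enumerate}[\upshape(i)]
\item For every $K$-algebra $A$, specializing $\mathcal G$ gives a bijection between the $A$-points of $X$ and $\cM_A(J)$. In particular, the $K$-points of $X$ correspond to the ideals of $\cM(J)$, and the origin corresponds to $J$.
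\item The family defined by $\mathcal G$ is flat at every point of $X$.
\item $\mathfrak R=\mathfrak R'=\mathfrak A$.
\item $\mathfrak R$ is homogeneous for the $\mathbb Z^{n+1}$-grading $\lambda(C_{\alpha\gamma})=\alpha-\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The $J$-marked sets over $A$ correspond bijectively to the $K$-algebra homomorphisms $\varphi\colon K[C]\to A$, by $\varphi\mapsto\varphi(\mathcal G)$. Such a $\varphi$ maps $\mathcal V$ to the set $V$ of $\varphi(\mathcal G)$ and fixes the terms of $\cN(J)$, so it commutes with $h\mapsto\overline h$. By Theorem \ref{criterion}, $\varphi(\mathcal G)$ is a $J$-marked basis if and only if $\varphi(\mathfrak R)=0$. We conclude by Corollary \ref{family}.

(ii) Take $A=K[C]/\mathfrak R$ in (i). Then $A[x_0,\ldots,x_n]/(\mathcal G)$ is a free $A$-module with basis $\cN(J)$.

(iii) Let $\mathfrak B$ be the ideal generated by the coefficients of all the reductions $\overline{uF_\alpha}$. By linearity, $\mathfrak R'\subseteq\mathfrak R\subseteq\mathfrak B$. Over $K[C]/\mathfrak R'$, condition (iii) of Theorem \ref{criterion} holds by \eqref{special}. Hence condition (iv) holds there too, so $\mathfrak B\subseteq\mathfrak R'$.

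It remains to see that $\mathfrak A=\mathfrak B$. Invertible row and column operations do not change the ideal of minors of a given order. Write the rows of $M_m$ in the basis $\mathcal V_m\cup\cN(J)_m$ of Lemma \ref{division}, put the $a_m$ rows belonging to $\mathcal V_m$ first, and use them to clear the first $a_m$ columns. We obtain
\[
\begin{pmatrix}\mathrm{Id}_{a_m}&0\\0&Z_m\end{pmatrix},
\]
where the rows of $Z_m$ list the coefficients of $\overline{uF_\alpha}$ for the products $uF_\alpha\notin\mathcal V$ of degree $m$. Each entry of $Z_m$ is a minor of order $a_m+1$ of this matrix, and every such minor vanishes modulo these entries. Thus $\mathfrak A=\mathfrak B$.

(iv) Extend the grading by $\lambda(x^\gamma)=\gamma$. All the products $uF_\alpha$ are then $\lambda$-homogeneous, so $\langle\mathcal V\rangle$ and $\langle\cN(J)\rangle$ are $\lambda$-graded. Hence every $\overline{uF_\alpha}$ is $\lambda$-homogeneous, and so are its coefficients, which generate $\mathfrak B=\mathfrak R$.
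\end{proof}

\begin{remark}
In \cite{CR} the condition $uF_\alpha\in\mathcal V$ defining $\mathfrak R'$ is phrased as minimality among the products marked on the same term. The two conditions agree for the corrected order of \cite{BCLR}. The order originally used in \cite{CR} gives the same ideal. Indeed, it compares first the degrees of the multipliers, so its minimal product marked on $x_jx^\alpha$ has the form $x_kF_\beta$. Both $x_kF_\beta-x_jF_\alpha$ and $x_kF_\beta-g_{x_jx^\alpha}$ are zero or $S$-polynomials, so $\overline{x_jF_\alpha}$ again vanishes modulo $\mathfrak R'$, which is all that the proof requires.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABRS} M. Albert, C. Bertone, M. Roggero and W. M. Seiler, \emph{Computing Quot schemes via marked bases over quasi-stable modules}, J. Algebra \textbf{550} (2020); arXiv:1511.03547.

\bibitem{BS} C. Berkesch and F.-O. Schreyer, \emph{Syzygies, finite length modules, and random curves}, in: Commutative Algebra and Noncommutative Algebraic Geometry I, MSRI Publ. \textbf{67}, Cambridge University Press, 2015.

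\bibitem{BCLR} C. Bertone, F. Cioffi, P. Lella and M. Roggero, \emph{Upgraded methods for the effective computation of marked schemes on a strongly stable ideal}, J. Symbolic Comput. \textbf{50} (2013); arXiv:1110.0698.

\bibitem{BCR} C. Bertone, F. Cioffi and M. Roggero, \emph{Macaulay-like marked bases}, J. Algebra Appl. \textbf{16} (2017); arXiv:1211.7264.

\bibitem{CMR} M. Ceria, T. Mora and M. Roggero, \emph{Term-ordering free involutive bases}, J. Symbolic Comput. \textbf{68} (2015); arXiv:1310.0916.

\bibitem{CR} F. Cioffi and M. Roggero, \emph{Flat families by strongly stable ideals and a generalization of Gr\"obner bases}, J. Symbolic Comput. \textbf{46} (2011); arXiv:1101.2866.

\bibitem{EK} S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem{Ja} M. Janet, \emph{Sur les syst\`emes d'\'equations aux d\'eriv\'ees partielles}, J. Math. Pures Appl. (8) \textbf{3} (1920), 65--151.

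\bibitem{LR} P. Lella and M. Roggero, \emph{On the functoriality of marked families}, J. Commut. Algebra \textbf{8} (2016); arXiv:1307.7657.

\bibitem{Sc} F.-O. Schreyer, \emph{Die Berechnung von Syzygien mit dem verallgemeinerten Weierstra\ss schen Divisionssatz}, Diplomarbeit, Universit\"at Hamburg, 1980.

\bibitem{Se} W. M. Seiler, \emph{A combinatorial approach to involution and $\delta$-regularity II: structure analysis of polynomial modules with Pommaret bases}, Appl. Algebra Engrg. Comm. Comput. \textbf{20} (2009); arXiv:math/0208250.

\end{thebibliography}

\end{document}
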